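\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hol}{hol}

\begin{document}
\title[Optimal thresholds for 3d Yang-Mills-Higgs fields]{Optimal thresholds for isolated singularities of 3-dimensional Yang-Mills-Higgs fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

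\begin{abstract}
We prove sharp decay estimates and a removable singularity theorem for 3-dimensional Yang-Mills-Higgs fields with compact fiber, in which the small constant of Chen and Song is replaced by two optimal geometric constants. More generally, at any isolated singularity of finite lower density the connection converges to a unique Dirac monopole at the optimal rate $r^{1/2}$. This hypothesis cannot be replaced by a growth condition: we construct Yang-Mills fields of infinite density for which $r^2|F|$ grows arbitrarily slowly. The main analytic tool is an interior estimate for connections whose curvature is only bounded in $L^1$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Yang-Mills-Higgs functional and backgrounds}
Fix a compact connected Lie group $G$ with a bi-invariant metric, a closed Riemannian manifold $N$ on which $G$ acts by isometries, and a smooth invariant function $V$ on $N$. Let $A$ be a connection on a principal $G$-bundle $P$ over a domain in $\R^3$, and let $u$ be a section of $P\times_GN$. The pair $(A,u)$ is a Yang-Mills-Higgs (YMH) field if it is critical for $\int(|F_A|^2+|\n_Au|^2+2V(u))$, that is, if
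\begin{equation}\label{ymh}
D_A^*F_A=-u^*\n_Au,\qquad \n_A^*\n_Au=-\n V(u).
\end{equation}
Here $\ip{u^*\n_Au,b}=\ip{\n_Au,b\cdot u}$ for every $\ad P$-valued 1-form $b$. The system contains the Yang-Mills (YM) equation, when $N$ is a point, and the harmonic map equation, when $G$ is trivial and $V=0$.

Uhlenbeck \cite{U1} removed point singularities of finite energy YM fields in dimension four. In dimension three, Sibner \cite{S} did so for YM fields with curvature in $L^{3/2}$, and Liao \cite{Liao} for harmonic maps of small energy. Chen and Song \cite{CS} treated the coupled system \eqref{ymh} on a punctured ball $B_R^*\subset\R^3$, $R\le1$, using Kato inequalities in the manner of \cite{SmU}. They assume that, for a sufficiently small $\ep_0$, either
\begin{equation}\label{I}
\sup_{B_\rho(y)\subset B_R}\frac1\rho\int_{B_\rho(y)}(|F_A|+|\n_Au|^2)\le\ep_0^2,
\end{equation}
or, for some $\ka\in(0,\frac12)$,
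\begin{equation}\label{II}
\frac1R\int_{B_R}|\n_Au|^2+R^\ka\Big(\int_{B_R}|F_A|^2+|\n V(u)|^2\Big)^{1/2}\le\ep_0^2 .
\end{equation}
They show that $r^2|F_A|$ and $r|\n_Au|$ decay like powers of $r=|x|$ slightly below $2$ and $1$, and that the singularity is removable. Chen \cite{C} obtained the sharp powers in dimensions $n\ge4$, again for small $\ep_0$; see \cite{V} for related decay estimates at infinity. These works leave open how large $\ep_0$ may be, and what happens beyond that value.

Convergence to a cone at a non-removable singularity has been studied for YM fields in dimensions $n\ge5$, by Yang \cite{Y} under a pointwise quadratic bound and by Caniato and Parise \cite{CP} for almost minimizers. For the first order Bogomolny equation in dimension three, Mochizuki and Yoshino \cite{MY} characterized Dirac type singularities by a pointwise bound.

\subsection{YMH fields with isolated singularities}
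We write $S_r=\partial B_r$ and $\Om_r=B_r\setminus B_{r/2}$. Fields on $B_R^*$ are assumed smooth there, and $P$ need not be trivial. We call the singularity \emph{removable} if the field is gauge equivalent to one that is smooth on $B_R$.

Two constants govern the problem. Let $\xi\in\mathfrak g$ satisfy $\exp\xi=1$. In terms of colatitude $\vartheta$ and longitude $s$, the form $\frac{\xi}{4\pi}(1-\cos\vartheta)\,ds$ defines a connection $A_\xi$ on a bundle over $\Sp$, and hence over $\R^3\setminus\{0\}$. This is the Dirac monopole of charge $\xi$, and $|F_{A_\xi}|=|\xi|/(4\pi r^2)$. With $\inf\emptyset=\infty$, put
\begin{align*}
\ell(P)&=\inf\{|\xi|:\ \xi\ne0,\ A_\xi\text{ lives on a bundle isomorphic to }P\}>0,\\
m(N)&=\inf\Big\{\int_{\Sp}|\n\omega|^2:\ \omega:\Sp\to N\text{ nonconstant and harmonic}\Big\}>0.
\end{align*}
For trivial $P$, $\ell(P)$ is the length of the shortest contractible closed geodesic of $G$. Our main result is the following.

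\begin{thm}\label{main}
Let $(A,u)$ be a YMH field on $B_R^*\subset\R^3$, $R\le1$, such that
\begin{equation}\label{thr}
\liminf_{r\to0}\frac1r\int_{B_r}|F_A|<\ell(P),\qquad \liminf_{r\to0}\frac1r\int_{B_r}|\n_Au|^2<m(N).
\end{equation}
\begin{itemize}
\item[(1)] The singularity is removable.
\item[(2)] Suppose that also $\frac1R\int_{B_R}|F_A|\le\Lambda$ and $\sup_{r\le R}\frac1r\int_{B_r}|\n_Au|^2\le m_0$, where $\Lambda<\infty$ is arbitrary and $m_0<m(N)$. Then
\begin{equation}\label{decay}
r^2\big(|F_A|+|\n_Au|^2\big)(x)\le C\Big(\frac rR\Big)^2\,\frac1R\int_{B_R}(|F_A|+|\n_Au|^2)
\end{equation}
for $r=|x|\le\sigma R$, where $\sigma>0$ and $C$ depend only on $\Lambda,m_0,G,N,V$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Under \eqref{I} with any $\ep_0^2<\min\{\ell(P),m(N)\}$, the singularity is removable and \eqref{decay} holds on $B_{R/2}$. Under \eqref{II} with $\ep_0$ small and $\ka\le\frac12$, the singularity is removable and \eqref{decay} holds on $B_{\sigma R}$.
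\end{cor}

The first part of Theorem \ref{main} is the lowest case of a classification which involves no smallness at all.

\begin{thm}\label{class}
Let $(A,u)$ be a YMH field on $B_R^*$ such that
\begin{equation}\label{H}
\liminf_{r\to0}\Big(\frac1r\int_{\Om_r}|F_A|+\int_{\Om_r}|\n_Au|^2\Big)<\infty .
\end{equation}
Then there are a charge $\xi$, unique up to conjugation, and a smooth gauge on a punctured neighborhood of $0$, in which
\begin{equation}\label{rate}
\Big(\frac1{r^3}\int_{\Om_r}r^2|A-A_\xi|^2+r^4|F_A-F_{A_\xi}|^2\Big)^{1/2}=O(r^{1/2}).
\end{equation}
The limits $\Theta_F=\lim_{r\to0}\frac1r\int_{B_r}|F_A|$ and $\Theta_u=\lim_{r\to0}\frac1r\int_{B_r}|\n_Au|^2$ exist and are finite, and $\Theta_F=|\xi|$. If $\xi=0$, then either $\Theta_u\ge m(N)$ or the singularity is removable.
\end{thm}

In Section \ref{s:opt} we show that $m(N)$ cannot be increased, whatever the action and the potential. The constant $\ell(P)$ cannot be increased as soon as a maximal torus of $G$ has a fixed point in $N$, for instance if $\chi(N)\neq0$. The exponent $\frac12$ in \eqref{rate} is optimal as well. We do not determine the best curvature threshold for the remaining actions, and we make no claim about convergence of $u$ when $\Theta_u>0$.

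One might expect the curvature part of \eqref{H} to follow from $F_A\in L^1$, as it does for abelian YM fields. This fails in the strongest possible way.

\begin{thm}\label{cascade}
Let $G$ be non-abelian, and let $\Upsilon(r)\to\infty$ as $r\to0$. There is a smooth YM connection on the trivial bundle over $B_1^*$ such that
\[
|F_A(x)|\le\frac{\Upsilon(|x|)}{|x|^2}\ \text{ near }0,\qquad \lim_{r\to0}\frac1r\int_{\Om_r}|F_A|=\infty .
\]
\end{thm}

In particular, a YM field with curvature in $L^p$ for all $p<\frac32$ need not have a tangent cone.

The norm $L^1$ in \eqref{H} is weaker than the critical norm $L^{3/2}$, so Uhlenbeck's compactness theorem does not apply directly. It is replaced by the following estimate.

\begin{thm}\label{L1}
If a smooth connection on $B_1\subset\R^3$ satisfies $\norm{F_A}_{L^1}+\norm{D_A^*F_A}_{L^2}\le\Lambda$, then $\norm{F_A}_{L^6(B_r)}\le C(\Lambda,r,G)$ for every $r<1$.
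\end{thm}

We now describe the proofs. If Theorem \ref{L1} failed, curvature would concentrate on a set of finite length. The monotonicity formula then forces the three components of the curvature of some bubble to be linearly dependent. This kills the cubic term in the Bochner formula, so the bubble is flat. For Theorem \ref{class}, a combination of two Pohozaev identities transfers the bound from a sequence of annuli to all scales, and the rate comes from the spectrum of the YM Hessian on $\Sp$. The gap $m(N)$ is obtained by slicing, following Lin \cite{Lin}. For Theorem \ref{cascade}, we use the cohomology ring of the loop space of $SU(2)$ to force the charge to go up by one near each of a prescribed sequence of radii. This adapts the cup-length arguments of Hofer \cite{Ho} and Floer \cite{Fl}, and uses the relation between connections on $\Sp$ and loops in $G$ from \cite{AB,FH}. The negative modes of Dirac monopoles, which account for both the rate and the examples, are studied in \cite{BN,ZHR}.

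Section \ref{s:pre} collects standard facts, and Section \ref{s:L1} proves Theorem \ref{L1}. Section \ref{s:conn} treats the connection near the singularity. Theorems \ref{main} and \ref{class} and Corollary \ref{cor} are proved in Section \ref{s:rem}. The last two sections contain the examples.

\section{Preliminaries}\label{s:pre}

\subsection{Equations and compactness}
Rescaling a ball of radius $\lambda\le1$ to unit size turns \eqref{ymh} into
\begin{equation}\label{ymhl}
D_A^*F_A=-\lambda^2u^*\n_Au,\qquad \n_A^*\n_Au=-\lambda^2\n V(u).
\end{equation}
All estimates for \eqref{ymhl} will be uniform in $\lambda\in[0,1]$. Note that $|D_A^*F_A|\le C\lambda^2|\n_Au|$. We embed $N$ equivariantly and isometrically in a Euclidean space \cite{MS}. We often write $F=F_A$, and we put $B=*F$ and $\ee=|F|+|\n_Au|^2$.

\begin{lem}\label{uhl}
Let $A_k$ be smooth connections on a domain $\Om\subset\R^3$ with $\norm{F_{A_k}}_{L^2}+\norm{D_{A_k}^*F_{A_k}}_{L^2}\le\Lambda$.
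\begin{itemize}
\item[(1)] Modulo gauge, a subsequence converges weakly in $W^{2,2}_{loc}$. If $D_{A_k}^*F_{A_k}\to0$ in $L^2$, the limit is a smooth YM connection. If the $A_k$ are YM, the convergence is smooth.
\item[(2)] For $\Om'\Subset\Om$, $\norm{F_{A_k}}_{L^6(\Om')}\le C(\Lambda,\Om',\Om)\big(\norm{F_{A_k}}_{L^1(\Om)}+\norm{D_{A_k}^*F_{A_k}}_{L^2(\Om)}\big)$.
\item[(3)] Suppose $\Om$ is a ball, a spherical shell, a slab or $\R^3$. If $(A_k,u_k)$ solves \eqref{ymhl} with $\lambda_k\to0$, $F_{A_k}\to0$ in $L^2$ and $|\n_{A_k}u_k|\le C$, then modulo gauge and along a subsequence, $A_k\to0$ in $C^0_{loc}$ and $u_k$ converges in $C^1_{loc}$ to a harmonic map.
\end{itemize}
\end{lem}
\begin{proof}
Since $2>\frac32$, Uhlenbeck's theorem \cite{U2} gives Coulomb gauges with $W^{1,2}$ bounds on balls of a fixed size. There $\Delta A=\pm D_A^*F+A\#\n A+A\#A\#A$, which yields bounds in $W^{2,3/2}$ and then in $W^{2,2}\subset C^0$. The usual patching gives (1). Part (2) is the interior estimate for the elliptic system $D_A^*B=0$, $D_AB=*D_A^*F$, whose lower order coefficients are now bounded. In (3) the limit connection is flat and $\Om$ is simply connected, and the equation for $u_k$ bounds $\Delta u_k$ in $L^6_{loc}$.
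\end{proof}

\subsection{Monotonicity formula}
For a 1-form $\beta$ with values in a bundle with a metric connection, let $T_{ij}=\ip{\beta_i,\beta_j}-\frac12|\beta|^2\de_{ij}$. Then $\operatorname{tr}T=-\frac12|\beta|^2$ and
\[
(\dv T)_j=\ip{\n_i\beta_i,\beta_j}+\ip{\beta_i,\n_i\beta_j-\n_j\beta_i}.
\]
Given a center $y$, let $\nu=(x-y)/|x-y|$, and split $\beta$ into its normal part $\beta_\nu$ and its tangential part $\beta_\top$. Since $|F(\nu,\cdot)|=|B_\top|$, the Bianchi identity and \eqref{ymhl} give
\begin{equation}\label{div}
|\nu\cdot\dv T|\le\begin{cases}|B_\top|\,|D_A^*F|,&\beta=B,\\[.5ex]
(\lambda^2|\n V(u)|+C|B_\top|)\,|\n_Au|,&\beta=\n_Au.\end{cases}
\end{equation}

\begin{lem}\label{mono}
Let $\beta\in L^2(B_{s_0}(y))$ be smooth away from $y$, with $|\nu\cdot\dv T|\le f|\beta|$. Suppose $\norm{\,|x-y|f}_{L^2(B_s(y))}\le Ms$ for $s\le s_0$; this holds with $M=\norm f_{L^2}$. Then $\theta(y,s)=\frac1s\int_{B_s(y)}|\beta|^2$ satisfies
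\begin{equation}\label{mon}
\partial_s\theta\ge\frac2s\int_{\partial B_s(y)}|\beta_\nu|^2-2M\sqrt{\theta/s}.
\end{equation}
In particular $\sqrt\theta+2M\sqrt s$ is nondecreasing in $s$.
\end{lem}
\begin{proof}
Integrate $\dv(T(x-y))$ over $B_s(y)\setminus B_\rho(y)$. Since $\beta\in L^2$, the inner boundary term tends to $0$ along a sequence $\rho\to0$. We obtain
\[
\partial_s\theta=\frac2s\int_{\partial B_s(y)}|\beta_\nu|^2-\frac2{s^2}\int_{B_s(y)}(x-y)\cdot\dv T,
\]
and we apply the Cauchy-Schwarz inequality to the last term.
\end{proof}

\subsection{Bochner formula and $\ep$-regularity}
The Bochner formulas for $F$ and $\n_Au$ show that solutions of \eqref{ymhl} satisfy $\Delta\ee\ge-C(1+\ee)\ee$ weakly. Schoen's argument \cite{Sch} then gives the following standard fact; see \cite[Section 2]{CS}.

\begin{lem}\label{eps}
There is $\ep_1>0$ with the following property. If a smooth solution of \eqref{ymhl} on $B_s(x)$, $s\le1$, satisfies $\frac1\rho\int_{B_\rho(y)}\ee\le\ep_1$ for all $B_\rho(y)\subset B_s(x)$, then $\sup_{B_{s/2}(x)}\ee\le Cs^{-3}\int_{B_s(x)}\ee$.
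\end{lem}

\section{Curvature estimates from an $L^1$ bound}\label{s:L1}

\begin{proof}[Proof of Theorem \ref{L1}]
By Lemma \ref{uhl}(2), scaling and covering, it suffices to bound $\norm F_{L^2(B_{1/2})}$. For $|x|\le\frac34$ let $\rho(x)$ be the largest $s\le\frac18$ with $s\int_{B_s(x)}|F|^2\le1$. This function is positive and 1-Lipschitz, and we must bound it from below on $B_{1/2}$. Suppose that $\inf_{B_{1/2}}\rho_k\to0$ for a sequence $A_k$.

\medskip\noindent\emph{Step 1: Choice of a ball.}
The weak type maximal inequality, applied to $s\mapsto\int_{S_s}|F_{A_k}|$, gives $s_k\in(\frac58,\frac34)$ such that
\[
\int_{s_k-h<|x|<s_k}|F_{A_k}|\le C\Lambda h\quad\text{for all }h>0.
\]
Let $x_k$ minimize $\rho_k(x)/(s_k-|x|)$ on $B_{s_k}$, and put $d_k=\frac12(s_k-|x_k|)$. Then $\de_k=\rho_k(x_k)/d_k\to0$. On $B_{d_k}(x_k)$ we have $\rho_k\ge\frac12\rho_k(x_k)$, and $\int_{B_{d_k}(x_k)}|F_{A_k}|\le C\Lambda d_k$. Rescale this ball to $B_1$, and drop the index $k$ from $F$ and $\de$. We obtain
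\[
\norm F_{L^1(B_1)}+\norm{D_A^*F}_{L^2(B_1)}\le C,\qquad \de\int_{B_\de}|F|^2=1,\qquad \de\int_{B_{\de/2}(x)}|F|^2\le2
\]
for all $x\in B_{3/4}$. From now on constants may depend on $\Lambda$, and $k$ is large.

\medskip\noindent\emph{Step 2: The concentration set.}
Let $q(x)=\de^{1/2}\norm F_{L^2(B_{\de/8}(x))}$, so that $q^2\le2$ on $B_{3/4}$. Lemma \ref{uhl}(2) at scale $\de$ gives
\[
q(x)\le C\de^{-1}\norm F_{L^1(B_{\de/2}(x))}+C\de^{3/2}\norm{D_A^*F}_{L^2(B_{\de/2}(x))}.
\]
Integrating in $x$, we find $\int_{B_{3/4}}q\le C\de^2$. Hence $\mu_k=\de^2|F|^2dx$ satisfies
\[
\mu_k(B_{1/2})\le C\de^{-2}\int_{B_{3/4}}q^2\le C.
\]
Apply Lemma \ref{mono} to $\beta=\de B$, for which $\theta(y,s)=\mu_k(B_s(y))/s$ and $M\le C\de$. Let $\varsigma(x)=\min_{|v|=1}|B_x(v)|$, so that $\varsigma\le|B_\nu|$ for every center, and let $\tau_k=\de^2\varsigma^2dx$. For $y\in B_{1/4}$ and $s\le\frac14$ we get
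\begin{equation}\label{pot}
\mu_k(B_s(y))\le Cs,\qquad \int_{B_{1/4}(y)}\frac{d\tau_k(x)}{|x-y|}\le C.
\end{equation}
Since $\theta(0,\de)=1$, we also get $\mu_k(B_{1/16})\ge c>0$. For $Z_k=\{x\in B_{1/8}:q(x)\ge\eta\}$ it follows that
\[
c'\le\de^{-2}\int_{B_{1/8}}q^2\le C\eta+2\de^{-2}|Z_k|.
\]
Fix $\eta>0$ so small that $|Z_k|\ge c''\de^2$. For $y\in Z_k$ we have $\theta(y,\de/8)\ge8\eta^2$, and therefore
\begin{equation}\label{low}
\mu_k(B_s(y))\ge\eta^2s\qquad(\de/8\le s\le1/4).
\end{equation}

\medskip\noindent\emph{Step 3: A Liouville argument.}
We claim that there is $L$ such that
\begin{equation}\label{rank}
\de\int_{B_{L\de}(y)}\varsigma^2\ge\frac1L\qquad\text{for all }k\ge L\text{ and }y\in Z_k .
\end{equation}
Otherwise we rescale by $\de$ about points where this fails with $L\to\infty$. By \eqref{pot} and Lemma \ref{uhl}(1), the limit is a YM connection on $\R^3$ with
\[
\int_{B_{1/8}}|F|^2\ge\eta^2,\qquad \int_{B_s}|F|^2\le Cs\ \text{ for all }s,\qquad \varsigma\equiv0.
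\]
The last condition says that $F_{12},F_{23},F_{31}$ are linearly dependent at every point. In the Bochner formula, $\frac12\Delta|F|^2-|\n_AF|^2$ is a multiple of $\ip{F_{12},[F_{23},F_{31}]}$. This expression is alternating and trilinear, so it vanishes. Thus $|F|^2$ is subharmonic, and the mean value inequality on large balls gives $F=0$, a contradiction.

\medskip\noindent\emph{Step 4: Conclusion.}
Pass to a subsequence along which $\mu_k$, $\tau_k$ and $\zeta_k=\de^{-2}1_{Z_k}dx$ converge weakly on $B_{1/2}$ to $\mu,\tau,\zeta$. By \eqref{rank} and Fubini's theorem, $\zeta\le CL^4\tau$. By Step 2, $\zeta\ne0$. Let $y\in\operatorname{spt}\zeta$. Then \eqref{low} gives $\mu(\overline B_s(y))\ge\eta^2s$ for small $s$. On the other hand, the second bound in \eqref{pot} passes to $\tau$ by lower semicontinuity, and implies $\tau(\overline B_s(y))=o(s)$. Hence $\zeta(\overline B_s(y))/\mu(\overline B_s(y))\to0$ at every point of $\operatorname{spt}\zeta$. The Besicovitch covering theorem now gives $\zeta=0$, a contradiction.
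\end{proof}

As a consequence, $\ep$-regularity needs smallness at one scale only.

\begin{cor}\label{eps2}
There is $\ep_2>0$ such that every smooth solution of \eqref{ymhl} on $B_s(x)$, $s\le1$, with $\frac1s\int_{B_s(x)}\ee\le\ep_2$ satisfies $\sup_{B_{s/2}(x)}\ee\le Cs^{-3}\int_{B_s(x)}\ee$.
\end{cor}
\begin{proof}
Rescale to $B_1$, and take $\ep_2\le1$. Theorem \ref{L1} bounds $\norm F_{L^6(B_{7/8})}$. For $y\in B_{3/4}$ and $\rho\le\rho_0\le\frac18$, H\"older's inequality and Lemma \ref{mono} give
\[
\frac1\rho\int_{B_\rho(y)}|F|\le C\rho_0^{3/2},\qquad \frac1\rho\int_{B_\rho(y)}|\n_Au|^2\le\frac{2\ep_2}{\rho_0}+C\rho_0 .
\]
Choose $\rho_0$ and then $\ep_2$ small, and apply Lemma \ref{eps} on balls of radius $\rho_0$.
\end{proof}

\section{Decay estimates for the connection}\label{s:conn}

In this section $(A,u)$ is a YMH field satisfying \eqref{H}. Constants may depend on the field.

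\subsection{Bounds at all scales}
Define
\[
H(r)=r^2\int_{S_r}(|B_\nu|^2-|B_\top|^2),\qquad K(r)=r\int_{S_r}\big(|(\n_Au)_\nu|^2-|(\n_Au)_\top|^2\big).
\]

\begin{lem}\label{bound}
For small $r_0$ we have $\int_{B_{r_0}}(|x||B_\top|^2+|\n_Au|^2)<\infty$. Moreover $H$ has a finite limit $H_0$ at $0$, and $r\int_{\Om_r}|F|^2$ is bounded as $r\to0$.
\end{lem}
\begin{proof}
Take $r_k\to0$ along which the quantity in \eqref{H} is bounded, and rescale $\Om_{r_k}$ to $\Om_1$. Then $F$ is bounded in $L^1$ and $D_A^*F$ is bounded in $L^2$. By Theorem \ref{L1}, $F$ is bounded in $L^2$ on $\{\frac58<|x|<\frac78\}$. So $H$ and $K$ are bounded along a sequence $s_k\to0$.

The function $H(r)$ is twice the flux through $S_r$ of $T(|x|x)$ for $\beta=B$, and $K(r)$ is twice the flux of $Tx$ for $\beta=\n_Au$. Since $\n(|x|x)=r(I+\nu\otimes\nu)$, the divergence theorem and \eqref{div} give
\begin{align*}
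H'(r)&=-2r\int_{S_r}|B_\top|^2+O\Big(r^2\int_{S_r}|B_\top||\n_Au|\Big),\\
K'(r)&=-\int_{S_r}|\n_Au|^2+O\Big(r\int_{S_r}(1+|B_\top|)|\n_Au|\Big).
\end{align*}
For $r\le r_0$ the cross terms can be absorbed in the sum:
\[
-(H+K)'(r)\ge\int_{S_r}\big(r|B_\top|^2+\tfrac12|\n_Au|^2\big)-Cr^4 .
\]
Integration over $[s_k,r_0]$ proves the first assertion. It follows that $H'\in L^1(0,r_0)$. Finally, $r^2\int_{S_r}|F|^2=H(r)+2r^2\int_{S_r}|B_\top|^2$.
\end{proof}

We pass to cylindrical coordinates $t=-\log r$. From now on a prime denotes $\partial_t$, and we regard $H$ as a function of $t$. Let $\norm\cdot_i$ be the norm of $W^{i,2}(\Sp)$, and $\norm\cdot=\norm\cdot_0$. Write $A=A(t)+\phi\,dt$ and $E=A'-D_{A(t)}\phi$. Then $F=F_{A(t)}+dt\wedge E$ and $H=\norm{F_{A(t)}}^2-\norm E^2$. The first equation of \eqref{ymh} becomes
\begin{equation}\label{cyl}
E'+[\phi,E]+E=D_{A(t)}^*F_{A(t)}+j_1,\qquad D_{A(t)}^*E=j_0,
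\end{equation}
where $j=(j_0,j_1)$ satisfies $|j|\le Cr^3|\n_Au|$. By Lemma \ref{bound},
\begin{equation}\label{j}
\int^\infty\big(\norm E^2+e^{3t}\norm j^2\big)\,dt<\infty .
\end{equation}

\subsection{The Hessian at a Dirac monopole}
Every YM connection on $\Sp$ is gauge equivalent to some $A_\xi$, and only finitely many gauge orbits lie below a given energy \cite{AB}. Fix $\xi$, and let $D=D_{A_\xi}$ on $\Sp$ and $q=\ad(*F_{A_\xi})$. The linearization of $A\mapsto D_A^*F_A$ at $A_\xi$ is
\[
\mathcal Ha=D^*Da+*qa .
\]
It is symmetric and annihilates $\operatorname{im}D$, so it preserves $\ker D^*$. There it is bounded below and has discrete spectrum.

\begin{lem}\label{spec}
Every eigenvalue $\ka$ of $\mathcal H$ on $\ker D^*$ satisfies $|\ka|\ge\frac12$. If $\xi=0$, then $\ka\ge2$.
\end{lem}
\begin{proof}
Since $\exp\xi=1$, the bundle $\ad P$ splits into parallel subbundles on which $q^2=-n^2/4$, with $n\ge0$ an integer. We work on one of them. If $n=0$, it is trivial and flat, and $\mathcal H$ is the Hodge Laplacian on 1-forms, so $\ka\ge2$.

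Let $n\ge1$, let $\mathcal Ha=\ka a$ with $D^*a=0$, and put $f=*Da$. If $f=0$, then $\ka a=*qa$ and $|\ka|=n/2$. Otherwise we apply $*D$ to the equation and obtain $D^*Df=\ka f$. Using $*DDf=qf$ and integrating by parts,
\[
\tfrac{n^2}4\norm f^2=|\ip{*qDf,Df}|\le\tfrac n2\norm{Df}^2,
\]
so that $\ka\ge n/2$.
\end{proof}

\subsection{Convergence to a Dirac monopole}

\begin{prop}\label{conv}
There are a charge $\xi$, unique up to conjugation, and a smooth gauge in which \eqref{rate} holds. If $\xi=0$, then $|F|$, $|A|/|x|$ and $|A\wedge A|$ are square integrable near $0$ in this gauge.
\end{prop}
\begin{proof}
\emph{Step 1: The limit.}
By Lemmas \ref{bound} and \ref{uhl}, any sequence of translates $A(t_k+\cdot)$ with $t_k\to\infty$ subconverges modulo gauge, weakly in $W^{2,2}_{loc}$, to a YM connection with $E=0$. The limit is thus a Dirac monopole with $\norm{F_{A_\xi}}^2=H_0$. For a compact interval $I$, the embedding $W^{1,2}(I\times\Sp)\subset C^0(I;L^2(\Sp))$ is compact. Hence $\norm{E(t)}\to0$, and the gauge orbit of $A(t)$ approaches a finite set of orbits in the $W^{1,2}$ topology. By continuity in $t$, it converges to a single orbit, that of some $A_\xi$.

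By the slice theorem \cite[\S4.2]{DK}, for large $t$ there is a smooth gauge with
\[
A(t)=A_\xi+a(t),\qquad D^*a=0,\qquad \norm{a(t)}_1\to0 .
\]
We may still act by a path in the stabilizer of $A_\xi$, whose Lie algebra is $\ker D$. Solving an ODE for this path, we arrange that $\phi(t)\perp\ker D$.

\medskip\noindent\emph{Step 2: Reduction to a first order system.}
Let $\Pi$ be the orthogonal projection onto $\ker D^*$. Put $b=\Pi E$, $z=(a,b)$ and $|z|=\norm a_1+\norm b$, so that $|z|\to0$. We use the continuous products $W^{1,2}\cdot W^{1,2}\subset L^2$ and $W^{1,2}\cdot L^2\subset W^{-1,2}$ on $\Sp$.

The second equation in \eqref{cyl} gives $\norm{D^*E}_{-1}\le C(\norm j+\norm a_1\norm E)$. This quantity controls $\norm{E-b}$. Since $D^*E=-D^*D\phi-D^*[a,\phi]$ and $\norm a_1$ is small, it also controls $\norm\phi_1$. Thus for large $t$,
\begin{equation}\label{aux}
\norm{E-b}+\norm\phi_1\le C(\norm j+|z|^2).
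\end{equation}
Applying $\Pi$ to the definition of $E$ and to \eqref{cyl}, we obtain
\begin{equation}\label{sys}
a'=b+\rho_1,\qquad b'+b=\mathcal Ha+\rho_2,
\end{equation}
where $|\rho|:=\norm{\rho_1}+\norm{\rho_2}_{-1}\le C(\norm j+|z|^2)$.

\medskip\noindent\emph{Step 3: Weighted estimates.}
Expand \eqref{sys} in eigenforms of $\mathcal H$. For the eigenvalue $\ka$, let
\[
\mu_\pm=-\tfrac12\pm\sqrt{\ka+\tfrac14},\qquad w_\pm=b_\ka-\mu_\mp a_\ka .
\]
Then $w_\pm'=\mu_\pm w_\pm+g_\pm$, with $g_\pm=\rho_{2,\ka}-\mu_\mp\rho_{1,\ka}$. By Lemma \ref{spec}, $\sum|w_\pm|^2$ is comparable to $|z|^2$, and $\sum|\ka|^{-1}|g_\pm|^2\le C|\rho|^2$. For positive $\ka$ we have $\mu_+>\frac13$ and $\mu_-<-1$. For the finitely many negative $\ka$ we have $\operatorname{Re}\mu_\pm=-\frac12$. Write $z=z^++z^-$ according to the sign of $\ka$.

Let $(\hat z,\gamma)$ be either $(z,\frac13)$ or $(z^+,\frac34)$. For $T\ge t_0$ put
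\[
W(t)=\exp\min\{\gamma t,\ \gamma T-\tfrac14(t-T)\}.
\]
For each root $\mu_\pm$ occurring in $\hat z$, the function $\operatorname{Re}\mu_\pm+W'/W$ has constant sign and modulus at least $c|\ka|^{1/2}$. If the sign is negative, integrate the equation for $Ww_\pm$ from $t_0$. If it is positive, integrate from $+\infty$, using that $w_\pm$ is bounded. Young's inequality and summation over the modes give
\begin{equation}\label{wt}
\int_{t_0}^\infty W^2|\hat z|^2\le CW(t_0)^2|z(t_0)|^2+C\int_{t_0}^\infty W^2|\rho|^2,
\end{equation}
with $C$ independent of $t_0$ and $T$. All these integrals are finite.

First take $(\hat z,\gamma)=(z,\frac13)$. For $t_0$ large, the term $|z|^2$ in the bound for $|\rho|$ can be absorbed. Letting $T\to\infty$ and using \eqref{j}, we get $e^{t/3}|z|\in L^2$. Consequently $e^{t/2}|\rho|\in L^1$, and integrating the equations for the negative modes gives $|z^-|\le Ce^{-t/2}$. Now $|\rho|\le C(\norm j+|z^+|^2+e^{-t})$, and \eqref{wt} with $(z^+,\frac34)$ gives in the same way $e^{3t/4}|z^+|\in L^2$. Together with \eqref{aux}, this shows that
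\[
\int_t^{t+1}\big(\norm a_1^2+\norm\phi_1^2+\norm E^2\big)\le Ce^{-t},
\]
which implies \eqref{rate}.

If $\xi=0$, then $z^-=0$, so $\int^\infty e^t(\norm a_1^2+\norm\phi_1^2+\norm E^2)\,dt<\infty$. Since $\norm a_1$ is bounded, this integral controls the three Euclidean $L^2$ norms in the statement.
\end{proof}

\section{The removability of singularities and the sharp decay}\label{s:rem}

\subsection{The gap for the Higgs field}
The next lemma is proved by the slicing method of \cite{Lin}. We abbreviate $\n u_k=\n_{A_k}u_k$.

\begin{lem}\label{gap}
Let $(A_k,u_k)$ be smooth solutions of \eqref{ymhl} on $\{\frac12<|x|<4\}$ with $\lambda_k\to0$. Suppose that $F_{A_k}\to0$ and $(\n u_k)_\nu\to0$ in $L^2$, and that
\[
\int_{r<|x|<s}|\n u_k|^2\to\Theta\,(s-r)\qquad\text{for }\tfrac12\le r<s\le4,
\]
with $\Theta<\infty$. Then $\Theta=0$ or $\Theta\ge m(N)$.
\end{lem}
\begin{proof}
The maximal function of $r\mapsto\int_{S_r}|(\n u_k)_\nu|^2$ tends to $0$ in measure. So we can choose $r_k\in[1,2]$ with
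\begin{equation}\label{slice}
\limsup_k\int_{S_{r_k}}|\n u_k|^2\le\Theta,\qquad \sup_{h\le1/4}\frac1h\int_{||x|-r_k|<h}|(\n u_k)_\nu|^2\to0 .
\end{equation}
Let $\rho_k$ be the largest $\rho\le\frac14$ such that $\rho|\n u_k|\le1$ on $\{||x|-r_k|\le\rho\}$. If $\rho_k\not\to0$, Lemma \ref{uhl}(3) gives $C^1$ subconvergence on a shell to a harmonic map independent of $r$. Its restriction to a sphere is harmonic with energy $\Theta$, and we are done.

Suppose $\rho_k\to0$. Then $\rho_k|\n u_k(y_k)|=1$ at some $y_k$ with $||y_k|-r_k|\le\rho_k$. Rescale by $\rho_k$ about $r_ky_k/|y_k|$, and rotate so that the normal direction becomes the $x_3$-axis. By Lemma \ref{mono} the rescaled energies are locally bounded, and we may assume that $|\n u_k|^2dx$ converges to a measure $\mu$ on $\R^3$. By \eqref{slice}, $\n_3u_k\to0$ in $L^2_{loc}$. Thus $T_{13},T_{23}\to0$ and $T_{33}\to-\frac12\mu$. By \eqref{div}, $\dv T\to0$ in $L^1_{loc}$. Therefore $\partial_3\mu=0$.

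On the slab $|x_3|<1$, Lemma \ref{uhl}(3) gives $C^1_{loc}$ subconvergence to a harmonic map $v(x_1,x_2)$, and $\int_{\R^2}|\n v|^2\le\Theta$ by \eqref{slice}. If $v$ were constant, $\mu$ would vanish on the slab and hence everywhere. Corollary \ref{eps2} would then give $|\n u_k|\to0$ locally uniformly, contrary to the choice of $y_k$. So $v$ is nonconstant. It extends to a harmonic sphere by \cite{SU}, whence $\Theta\ge m(N)$.
\end{proof}

\subsection{Proof of Theorem \ref{class}}
\emph{Step 1: The densities.}
Proposition \ref{conv} gives \eqref{rate}. Hence $\int_{\Om_r}|F-F_{A_\xi}|=O(r^{3/2})$, and $\Theta_F=|\xi|$. Since $B_\top=0$ for a Dirac monopole, \eqref{rate} also gives $\int_{\Om_r}|B_\top|^2\le C$. By \eqref{div} and Lemma \ref{bound}, Lemma \ref{mono} then applies to $\n_Au$ with center $0$. So $\Theta_u$ exists and is finite, and $|x|^{-1}|(\n_Au)_\nu|^2$ is integrable near $0$.

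If $\xi=0$, the rescalings of $(A,u)$ by any sequence $r_k\to0$ satisfy the hypotheses of Lemma \ref{gap} with $\Theta=\Theta_u$. It remains to prove removability when $\xi=0$ and $\Theta_u=0$. In this case Corollary \ref{eps2}, applied on $B_{|x|/2}(x)$, gives
\begin{equation}\label{pw}
\ee(x)\le C|x|^{-3}\int_{B_{2|x|}}\ee=o(|x|^{-2}).
\end{equation}

\medskip\noindent\emph{Step 2: Extension of the connection.}
Work in the gauge of Proposition \ref{conv}. Let $\chi$ be smooth, equal to $0$ on $B_1$ and to $1$ outside $B_2$. By that proposition, the smooth connections $\chi(x/\ep)A$ have curvature bounded in $L^2$ near $0$. By \cite{U2}, they have Coulomb gauges on a fixed ball $B_\rho$ with uniform $W^{1,2}$ bounds. The gauge transformations are bounded in $W^{2,2}_{loc}(B_\rho^*)$, and a limit as $\ep\to0$ puts $A$ in a gauge where $A\in W^{1,2}(B_\rho)$ and $d^*A=0$. By ellipticity this gauge transformation is smooth on $B_\rho^*$.

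In the new gauge $u\in W^{1,2}(B_\rho)$. A point has zero capacity and $u$ is bounded, so \eqref{ymh} holds weakly across $0$. As in Lemma \ref{uhl}, $A\in W^{2,2}_{loc}(B_\rho)$. In particular, near $0$, $A$ is bounded, $F\in L^6$ and $|\Delta u|\le C(|du|^2+1)$.

\medskip\noindent\emph{Step 3: Extension of the section.}
Let $h$ be the Euclidean harmonic extension of $u|_{S_s}$ to $B_s$. Test the equation for $u$ with $u-h$, and use $|x||du|\to0$ from \eqref{pw} together with Hardy's inequality. This gives
\[
\norm{d(u-h)}_{L^2(B_s)}\le o(1)\norm{du}_{L^2(B_s)}+Cs^{5/2}\qquad(s\to0).
\]
Since $\int_{B_{\sigma s}}|dh|^2\le\sigma^3\int_{B_s}|dh|^2$ for $\sigma<1$, the standard iteration yields $\int_{B_s}|du|^2\le Cs^{5/2}$. Also $\int_{B_s}|F|\le Cs^{5/2}$, because $F\in L^6$. Now \eqref{pw} gives $|du|^2\le C|x|^{-1/2}$, so that $\Delta u\in L^5$ and $u\in C^{1,2/5}$ near $0$. Elliptic bootstrapping shows that $A$ and $u$ are smooth. The new gauge extends the bundle over the origin. \qed

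\subsection{Proof of Theorem \ref{main}}
Condition \eqref{thr} implies that $\n_Au\in L^2$ near $0$, and hence \eqref{H}. By Theorem \ref{class}, $|\xi|<\ell(P)$, so $\xi=0$. Since $\Theta_u<m(N)$, part (1) follows.

For (2), we may now assume that the field is smooth, and we rescale to $R=1$. By Theorem \ref{L1}, $\norm F_{L^6(B_{1/2})}\le C$. We claim that $|\n_Au|\le C$ on $B_{2\sigma}$, for some $\sigma\le\frac14$ and $C$ depending only on the stated quantities.

If not, there are solutions $(A_k,u_k)$ of \eqref{ymhl} obeying the same bounds, and points $z_k\to0$ with $|\n u_k(z_k)|\to\infty$. Put $s_k=|\n u_k(z_k)|^{-1/2}$, and let $y_k$ maximize $(s_k-|x-z_k|)|\n u_k(x)|$ on $B_{s_k}(z_k)$. Rescale about $y_k$ by $|\n u_k(y_k)|^{-1}$. The rescaled gradients are at most $2$ on balls exhausting $\R^3$, and the rescaled curvatures tend to $0$ in $L^2_{loc}$. By Lemma \ref{uhl}(3), a subsequence converges to a nonconstant harmonic map $v:\R^3\to N$. For every $L$ and every small $s_0$, Lemma \ref{mono} gives
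\[
\Big(\frac1L\int_{B_L}|\n v|^2\Big)^{1/2}\le\limsup_k\Big(\frac1{s_0}\int_{B_{s_0}(y_k)}|\n u_k|^2\Big)^{1/2}+C\sqrt{s_0}\le\sqrt{m_0}+C\sqrt{s_0}.
\]
So $\frac1L\int_{B_L}|\n v|^2$ increases to a limit $\Theta\in(0,m_0]$. By \eqref{mon}, the maps $v(kx)$ with the trivial connection satisfy the hypotheses of Lemma \ref{gap}. Hence $m_0\ge m(N)$, a contradiction.

The claim and the $L^6$ bound allow us to apply Corollary \ref{eps2} on balls of a fixed small radius centered in $B_\sigma$. Thus $\sup_{B_\sigma}\ee\le C\int_{B_1}\ee$, which is \eqref{decay}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Under \eqref{I}, apply Theorem \ref{main}(1), and then part (2) on each ball $B_{R/2}(y)$ with $y\in B_{R/2}$. Under \eqref{II}, H\"older's inequality gives $\frac1r\int_{B_r}|F|\le Cr^{1/2}R^{-\ka}\ep_0^2$. Lemma \ref{mono}, with center $0$ and $M=CR^{-\ka}\ep_0^2$, gives $\frac1r\int_{B_r}|\n_Au|^2\le(\ep_0+C\ep_0^2)^2$ for $r\le R$. So Theorem \ref{main} applies when $\ep_0$ is small.
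\end{proof}

\section{Optimality of the constants}\label{s:opt}

\begin{prop}\label{opt}
\begin{itemize}
\item[(1)] If a maximal torus of $G$ has a fixed point in $N$, then for every charge $\xi$ there is a YMH field with $A=A_\xi$ and $\n_Au=0$.
\item[(2)] For every harmonic map $\omega:\Sp\to N$ there is a YMH field on the trivial bundle over some $B_R^*$ with $\Theta_F=0$ and $\Theta_u=\int_{\Sp}|\n\omega|^2$.
\item[(3)] There is an $SU(2)$ YM field satisfying \eqref{H} for which the left side of \eqref{rate} is at least $cr^{1/2}$, for small $r$ and in every gauge.
\end{itemize}
\end{prop}
\begin{proof}
(1) We may assume that $\xi$ is tangent to the torus. The fixed point set of the torus is a closed submanifold to which $\n V$ is tangent. A minimum of $V$ on it is therefore a critical point of $V$, and it defines the required parallel section.

(2) Let $u_0(x)=\omega(x/|x|)$. Let $C^i_\gamma$ be the weighted $C^{i,1/2}$ space on $\overline{B_1}\setminus\{0\}$ of sections of size $O(|x|^\gamma)$. Choose $\gamma\in(0,1)$ which is not an indicial root of the Jacobi operator of $u_0$. With no boundary condition imposed, this operator maps $C^2_\gamma$ onto $C^0_{\gamma-2}$, by separation of variables as in \cite{CHS}. The Hodge Laplacian maps $Y=\{A\in C^2_{1/2}:d^*A=0\text{ on }S_1\}$ onto $C^0_{-3/2}$: solve with the boundary conditions $A_\top=0$, $d^*A=0$, and subtract the constant form $A(0)$.

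For $(A,v)\in Y\times C^2_\gamma$ put $u=\exp_{u_0}v$, and consider
\[
\big(D_A^*F_A+D_Ad^*A+\lambda^2u^*\n_Au,\ \ \n_A^*\n_Au+\lambda^2\n V(u)\big)\in C^0_{-3/2}\times C^0_{\gamma-2},
\]
with the second entry parallel transported to $u_0$. This is a $C^1$ function of $(\lambda^2,A,v)$ near the origin. It vanishes at the origin, where its derivative in $(A,v)$ is triangular and surjective. Hence for small $\lambda$ it has a zero with $(A,v)=O(\lambda^2)$, which is smooth on $B_1^*$ by ellipticity.

The second equation and the invariance of $V$ imply $D_A^*(u^*\n_Au)=0$. Also $D_A^*D_A^*F_A=0$. So $\psi=d^*A$ satisfies $D_A^*D_A\psi=0$. Then $|\psi|$ is subharmonic, vanishes on $S_1$ and is $O(|x|^{-1/2})$, which forces $\psi=0$. Thus $(A,u)$ solves \eqref{ymhl}, and we rescale it to $B_\lambda^*$.

(3) The spherically symmetric ansatz of Wu and Yang \cite{WY} reduces the YM equation to $w''+w'=w(w^2-1)$, with $|E|$ proportional to $|w'|$. The equilibrium $w=0$ is a Dirac monopole. It is a stable focus with exponents $-\frac12\pm\frac{\sqrt3}2i$, so any small nonzero solution has $\int_t^{t+\log2}\norm E^2\ge ce^{-t}$. Finally, $r^2|F_A-F_{A_\xi}|\ge|E|$ in every gauge.
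\end{proof}

\begin{rem}
For trivial $P$ and an action as in (1), the constant $\min\{\ell(P),m(N)\}$ in Corollary \ref{cor} is also optimal. Indeed, the supremum in \eqref{I} equals $|\xi|$ for the fields in (1). In (2) we may reparametrize $\omega$ conformally so that $\int_{\Sp}|\n\omega|^2x=0$. Then $u_0$ is stationary, so by monotonicity its supremum equals $\int_{\Sp}|\n\omega|^2$. The supremum for $(A,u)$ tends to this value as $\lambda\to0$.
\end{rem}

\section{Singularities of infinite density}\label{s:casc}

We now prove Theorem \ref{cascade}. Every non-abelian $G$ receives a homomorphism from $SU(2)$ with injective differential. So we may take $G=SU(2)$, the unit sphere in the quaternions. In the gauge $\phi=0$ the YM equations are
\begin{equation}\label{ym}
A'=E,\qquad E'+E=D_A^*F_A,\qquad D_A^*E=0 .
\end{equation}
In this section $D_A$ and $F_A$ refer to the connection $A(t)$ on $\Sp$. Along a solution,
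\[
H=\norm{F_A}^2-\norm E^2\quad\text{satisfies}\quad H'=2\norm E^2 .
\]
When $H\ge0$ we define the \emph{level} $\nn(t)=\sqrt{H(t)/\pi}$, which is nondecreasing. The YM connections on $\Sp$ have $\norm{F_A}^2=\pi n^2$ with $n=0,1,2,\dots$, so their levels are the nonnegative integers.

\subsection{A boundary value problem}
Fix $T>0$ and a smooth connection $a$ on $\Sp$. We seek solutions of \eqref{ym} on $[0,T]\times\Sp$ with
\begin{equation}\label{bc}
E(0)=0,\qquad A(T)=a .
\end{equation}
Since $H$ is monotone, each of them satisfies
\begin{equation}\label{Hb}
0\le H\le\norm{F_a}^2 .
\end{equation}

We write this as a fixed point problem. The unknown is a continuous $U=(E,w)$, $w=(\psi,\Phi)$, where $\psi,E,\Phi$ are $t$-dependent $\ad P$-valued forms on $\Sp$ of degrees $0,1,2$. Put
\[
A(t)=a-\int_t^TE,\qquad Q_Aw=D_A\psi+D_A^*\Phi,\qquad Q_A^*E=(D_A^*E,D_AE).
\]
Define $\mathcal K_aU=(\tilde E,\tilde w)$ by
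\begin{gather*}
\tilde E'+\tilde E-Q_a\tilde w=(Q_A-Q_a)w,\qquad \tilde w'-Q_a^*\tilde E=(Q_A^*-Q_a^*)E,\\
\tilde E(0)=0,\qquad \tilde w(T)=(0,F_a).
\end{gather*}
The left sides form a first order elliptic system, and the boundary conditions satisfy the Lopatinskii-Shapiro condition. Expansion in singular vectors of $Q_a$ reduces the homogeneous problem to the systems $E'+E=\sigma w$, $w'=\sigma E$ with $\sigma\ge0$ and $E(0)=w(T)=0$. These have only the zero solution, since $(e^tEw)'=\sigma e^t(E^2+w^2)$. So the linear problem is uniquely solvable, with $W^{1,p}$ estimates for $1<p<\infty$. The right sides are pointwise bilinear in $A-a$ and $U$. Hence $\mathcal K_a$ is completely continuous on $C^0$, depends continuously on $a$, and has smooth fixed points.

\begin{lem}\label{deg}
Every fixed point of $\mathcal K_a$ solves \eqref{ym} and \eqref{bc}. The fixed points are bounded in $C^0$, uniformly for $a$ in a compact smooth family, and the Leray-Schauder degree of $I-\mathcal K_a$ on a large ball is $1$.
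\end{lem}
\begin{proof}
At a fixed point $\Phi'=D_AA'=(F_A)'$, so $\Phi=F_A$. Further, $\psi'=D_A^*E$ and $E'+E=D_A\psi+D_A^*F_A$. Since $\sum_i[E_i,E_i]=0$ and $D_A^*D_A^*F_A=0$, it follows that
\[
\psi''+\psi'=D_A^*D_A\psi,\qquad \psi'(0)=0,\qquad \psi(T)=0.
\]
Testing with $e^t\psi$ gives $\psi=0$, and \eqref{ym} follows.

By \eqref{Hb} and $H'=2\norm E^2$, $U$ is bounded in $L^2([0,T]\times\Sp)$. Also $\norm{E(T)}\le\norm{F_a}$. From \eqref{ym} we compute
\[
\big(e^t\ip{E,D_A^*F_A}\big)'=e^t\big(\norm{D_AE}^2+\norm{D_A^*F_A}^2+\ip{[E\wedge E],F_A}\big).
\]
Integrate over $[0,T]$. The boundary term vanishes at $0$ and is bounded at $T$. Combining this with \eqref{ym} and the Weitzenb\"ock formula for $E$ on $\Sp$, we bound the full covariant derivative on the cylinder:
\[
\norm{\n_AU}_{L^2}^2\le C\big(1+\norm U_{L^3}^3\big)\le C\big(1+\norm U_{L^6}^{3/2}\big).
\]
The Kato and Sobolev inequalities now bound $U$, and hence $A-a$, in $L^6$. So the right sides of the linear problem are bounded in $L^3$, and $U$ is bounded in $W^{1,3}\subset L^8$. Repeating this, $U$ is bounded in $W^{1,4}\subset C^0$.

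To compute the degree, trivialize the bundle and deform $a$ linearly to $0$. For $a=0$, \eqref{Hb} shows that $U=0$ is the only fixed point. Since $\mathcal K_0$ is quadratic, its index is $1$.
\end{proof}

\subsection{A cup-length argument}
Let $\Om G$ be the space of continuous loops $[0,2\pi]\to G$ based at $1$. Given a connection on $\Sp$ and a frame at the north pole, let $\hol A\in\Om G$ be the loop whose value at $s$ is the holonomy down the meridian of longitude $s$ and back along the meridian of longitude $0$. If $A$ is YM, then $\hol A$ lies in
\[
\mathcal C=\{s\mapsto\exp(nsv):\ n=0,1,2,\dots,\ v\in\Sp\subset\operatorname{Im}\mathbb H\}.
\]
This set consists of a point and countably many 2-spheres, at mutual uniform distance at least $\sqrt2$.

Let $\mathcal U$ be the open $\frac1{10}$-neighborhood of $\mathcal C$ in the uniform distance. It is invariant under conjugation. The inclusion $\mathcal U\subset\Om G$ is homotopic to a map into $\mathcal C$. Indeed, for a loop $g$ near the $n$-th sphere, let $v$ be the normalized imaginary part of $g(\pi/2n)$, and join $g(s)$ to $\exp(nsv)$ by the shortest geodesic; for $n=0$, join it to $1$. Let $\alpha$ generate $H^2(\Om G;\mathbb Q)$. We conclude that $\alpha^2$ vanishes on $\mathcal U$.

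\begin{lem}\label{cup}
For any $k\ge1$ and $t_1,\dots,t_k\in[0,T]$, there is a solution of \eqref{ym} on $[0,T]\times\Sp$ with $0\le H\le\pi(k+\frac12)^2$ and $\hol A(t_i)\notin\mathcal U$ for all $i$.
\end{lem}
\begin{proof}
\emph{Step 1: A family of boundary values.}
For $p=(v_1,\dots,v_{2k})$ in $\Gamma=(\Sp)^{2k}$, let
\[
g_p(s)=\exp(sv_1/2)\cdots\exp(sv_{2k}/2).
\]
This is a smooth $2\pi$-periodic loop of speed at most $k$, so we have a map $g:\Gamma\to\Om G$. Fix all $v_i$ but one. The resulting map $\Sp\times[0,2\pi]\to G$ is constant on each end. Through such maps it is homotopic to $(v,s)\mapsto\exp(sv/2)$, which has degree $\pm1$. Hence $g^*\alpha$ is nonzero on each factor of $\Gamma$, and $\ip{g^*\alpha^{2k},[\Gamma]}\ne0$.

Choose a smooth function $f(\vartheta)$, equal to $0$ near $0$ and to $1$ near $\pi$, with $0\le\partial_\vartheta f\le\frac12(1+\frac1{2k})\sin\vartheta$. The forms $a_p=f\,g_p^{-1}dg_p$ define a smooth family of connections on the bundle over $\Gamma\times\Sp$ with clutching function $g_p$. This bundle is framed along the north pole. Since $F_{a_p}=df\wedge g_p^{-1}dg_p$, we have
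\[
\hol a_p=g_p,\qquad \norm{F_{a_p}}^2\le\pi(k+\tfrac12)^2 .
\]

\medskip\noindent\emph{Step 2: The space of solutions.}
Embed the bundle of $\ad P$-valued forms over $\Gamma\times\Sp$ in a trivial bundle $\R^d$, and let $X=C^0([0,T]\times\Sp;\R^d)$. Composing $\mathcal K_{a_p}$ with the orthogonal projection onto the subbundle, we get a completely continuous map $\mathcal K:\Gamma\times X\to X$. By Lemma \ref{deg}, the set $\mathcal S=\{(p,U):\mathcal K(p,U)=U\}$ is compact, and the degree over each $p$ is $1$. By \eqref{Hb}, all its elements satisfy the required bound on $H$.

The maps $h_t(p,U)=\hol A(t)$ are continuous on all of $\Gamma\times X$, and they are homotopic to $h_T=g\circ\operatorname{pr}_\Gamma$. So the class $y=\operatorname{pr}_\Gamma^*g^*\alpha$ satisfies $y^2=0$ on each open set $O_i=h_{t_i}^{-1}(\mathcal U)$. If the lemma were false, $O=O_1\cup\dots\cup O_k$ would contain $\mathcal S$. Taking relative cup products, we get $y^{2k}=0$ on $O$.

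Let $\mathcal B\subset X$ be a large closed ball. The norm of $U-\mathcal K(p,U)$ is bounded below on $(\Gamma\times\mathcal B)\setminus O$ and on $\Gamma\times\partial\mathcal B$. Approximate $\mathcal K$ uniformly on $\Gamma\times\mathcal B$ by a map $\tilde{\mathcal K}$ into a finite dimensional subspace $X_0$. We may assume that $U-\tilde{\mathcal K}(p,U)$ is smooth and transverse to $0$ on $\Gamma\times(\mathcal B\cap X_0)$. Its zero set is then a closed oriented $4k$-manifold $M\subset O$. By the definition of the Leray-Schauder degree, the projection $M\to\Gamma$ has degree $1$. Therefore
\[
\ip{y^{2k},[M]}=\ip{g^*\alpha^{2k},[\Gamma]}\ne0,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{cascade}}
Suppose a solution has $0\le H\le\pi n^2$ on $[t-1,t+1]$. Since $H'=2\norm E^2$, its curvature is bounded in $L^2$ there. By Lemma \ref{uhl}(1), such solutions are compact modulo gauge on the interior. In particular, the corresponding connection on $\R^3$ satisfies
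\begin{equation}\label{Cn}
|x|^2|F(x)|\le C_n\qquad\text{for }|x|=e^{-t}.
\end{equation}

\medskip\noindent\emph{Step 1: Leaving $\mathcal U$ raises the level.}
We claim that for each integer $n\ge0$ there is $L_n\ge1$ such that every solution with $H\ge0$ on $[t-L_n,t+L_n]$ satisfies
\begin{equation}\label{jump}
\nn(t-L_n)\ge n-\tfrac14,\quad \hol A(t)\notin\mathcal U\quad\Longrightarrow\quad \nn(t+L_n)\ge n+\tfrac34 .
\end{equation}
Otherwise compactness yields a solution on $\R\times\Sp$ with $n-\frac14\le\nn\le n+\frac34$ and $\hol A(0)\notin\mathcal U$. Since $\int_\R\norm E^2<\infty$, its translates subconverge at both ends to YM connections on $\Sp$. So $\nn(\pm\infty)$ are integers, and both must equal $n$. Then $H$ is constant, $E=0$, and $A(0)$ is YM, a contradiction. As $\nn$ is monotone, we may take $L_n$ nondecreasing in $n$.

\medskip\noindent\emph{Step 2: Counting the jumps.}
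Choose times with $t_1\ge L_1$ and $t_{i+1}-L_{i+1}\ge t_i+L_i$, so large that $\Upsilon(r)\ge C_{i+2}$ for all $r\le e^{-t_i}$. For each $k$, let $A^k$ be the solution given by Lemma \ref{cup} with $T=t_k+L_k$. Its level is at most $k+\frac12$. We claim that
\begin{equation}\label{count}
\nn(t_i-L_i)<i-\tfrac14\le\nn(t_i+L_i)\qquad(1\le i\le k).
\end{equation}
The second inequality follows by induction on $i$ from $\nn\ge0$ and \eqref{jump} with $n=i-1$. If the first failed for some $i$, we could apply \eqref{jump} with $n=i,i+1,\dots,k$ at the times $t_i,t_{i+1},\dots,t_k$. This would give $\nn(T)\ge k+\frac34$, which is impossible.

\medskip\noindent\emph{Step 3: The limit.}
By \eqref{count}, the levels of the $A^k$ are bounded on each compact interval, independently of $k$. So a subsequence converges smoothly modulo gauge to a solution on $(0,\infty)\times\Sp$, that is, to a YM connection on $B_1^*$. The bundle is trivial because $SU(2)$ is simply connected.

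For $t\in[t_i,t_{i+1}]$ the level is at most $i+2$ on $[t-1,t+1]$. Hence \eqref{Cn} gives $|x|^2|F(x)|\le C_{i+2}\le\Upsilon(|x|)$ for $|x|=e^{-t}$. On the other hand, $H\to\infty$ by \eqref{count}. By Lemma \ref{bound}, applied with $N$ a point, condition \eqref{H} must fail. This means that $\frac1r\int_{\Om_r}|F|\to\infty$. \qed

\end{document}
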